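\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ea}{\mathbb{E}_a}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dr}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\hA}{\widehat{A}}

\title{Gaussian Tails for Distributed Averaging on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Node Model and the Edge Model of Berenbrink, Cooper, Gava, Kohan Marzag\~ao, Mallmann-Trenn, Radzik and Rivera. In each step one node of a connected graph keeps an $\alpha$-fraction of its value and takes the rest from the average of $k$ random neighbours. All values tend to a common random limit $F$. Those authors computed $\Var(F)$ on regular graphs and asked about higher moments, Chernoff-type bounds and irregular graphs.

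We show that on every connected graph, for every initial vector, and for all $k$ and $\alpha$ other than the voter model, $F$ satisfies the three classical estimates for a sum of bounded independent variables: Bernstein's inequality, the Berry--Esseen bound and Cram\'er's large deviation estimate. They hold with the true variance of $F$, with absolute constants, and with no logarithmic or spectral loss. The Berry--Esseen rate is attained in the Edge Model on every large graph. The case $\alpha=0$ includes the asynchronous DeGroot dynamics. The main step is a concentration inequality for the total quadratic variation of the weighted average, proved with a potential that is defined by a constrained minimisation.
\end{abstract}

\section{Introduction}

This paper concerns two averaging dynamics introduced in~\cite{BCG}. Each node $u$ of a connected graph holds a real value $\xi_u$. In the Node Model a random node moves its value towards the average of $k$ randomly sampled neighbours. In the Edge Model a random directed edge is drawn, and its tail moves towards its head. Since only one node changes in a step, no weighted average is conserved, and the common limit $F$ of the values is random. Its mean is the degree-weighted initial average in the Node Model and the plain initial average in the Edge Model. The error made by the protocol is therefore $F-\E F$.

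The main theorem of~\cite{BCG} estimates the variance of this error on regular graphs. That paper ends with two questions: whether higher moments and Chernoff-type bounds can be obtained, and whether irregular graphs can be treated. Variance bounds for irregular graphs can be found in~\cite{FH,EPP}. Through Chebyshev's inequality they give only polynomial tails. Azuma's inequality applied up to the convergence time gives exponential tails, but these deteriorate on graphs that mix slowly. We know of no earlier result that determines the shape of the distribution of $F$ on general graphs.

\paragraph{Our Results}
Let $\sigma^2=\Var(F)$. We define an explicit scale $b$ which, for constant $\alpha$, is the largest weight of a node times the initial discrepancy, up to a constant factor. Theorem~\ref{thm:main} says that $F-\E F$ has the tails of a sum of independent variables that are bounded by $b$ and have total variance $\sigma^2$. In particular,
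\[
\Prob(F-\E F>z\sigma)=\bigl(1-\Phi(z)\bigr)\exp\Bigl(O\bigl((1+z^3)\,b/\sigma\bigr)\Bigr)
\qquad\text{for } 0\le z\le c\,\sigma/b
\]
whenever $b\le c\sigma$. Here $\Phi$ is the standard normal distribution function and all constants are absolute. This answers both questions of~\cite{BCG}.

It matters that $\sigma^2$ is the true variance. For the Node Model on an irregular graph we have no closed formula for it, and the available upper and lower bounds can be far apart. Our proof never computes it.

The weighted average of the values is a martingale that converges to $F$. We first show that its total quadratic variation is concentrated around $\sigma^2$. For this we compare the process with a second copy, driven by the same random choices, whose state is chosen optimally in each step. This gives Bernstein's inequality. General martingale theorems would then lose a logarithm in the normal approximation~\cite{Bol,FGL}. We avoid that loss by Stein's method, using the linearity of the dynamics.

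\section{The Model and Detailed Contribution}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ nodes, $m$ edges and degrees $d_u$. The vector of values after step $t$ is $\xi(t)\in\R^V$. The initial vector $\xi(0)$ is deterministic and not constant. We write $\beta=1-\alpha$.

\begin{definition}[Node Model]
Fix $\alpha\in[0,1)$ and an integer $k\ge1$. In each step a uniformly random node $u$ draws a uniformly random set $S$ of $\min(k,d_u)$ of its neighbours, and replaces its value by
\[
\alpha\,\xi_u+\frac{\beta}{|S|}\sum_{v\in S}\xi_v .
\]
The weights of this model are $\pi_u=d_u/2m$.
\end{definition}

\begin{definition}[Edge Model]
Fix $\alpha\in(0,1)$. In each step a uniformly random directed edge $(u,v)$ is drawn, and $u$ makes the same update with $S=\{v\}$. In this model $k=1$ and $\pi_u=1/n$.
\end{definition}

We exclude $(k,\alpha)=(1,0)$. This is the voter model, where $F$ is one of the initial values. The Node Model with $\alpha=0$ and $k\ge\max(2,d_{\max})$ is the asynchronous DeGroot dynamics of~\cite{EPP}. In all cases $\E F=\sum_u\pi_u\xi_u(0)$. Put
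\[
K=\max_u\xi_u(0)-\min_u\xi_u(0),\qquad
\kappa=\begin{cases}\alpha&\text{if }k=1,\\ 1&\text{if }k\ge2,\end{cases}\qquad
b=\frac{\beta}{\kappa}\,\pi_{\max}K ,
\]
and let $\sigma^2=\Var(F)$ and $\bPhi=1-\Phi$.

\begin{theorem}[Concentration]\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold in both models, for every connected graph and every non-constant initial vector.
\begin{enumerate}
\item (Bernstein) For all $r\ge0$,
\[
\Prob(F-\E F\ge r)\le\exp\left(-\frac{r^2}{2(\sigma^2+Cbr)}\right).
\]
\item (Berry--Esseen) If $b\le c\sigma$, then for all $z\in\R$,
\[
\bigl|\Prob(F-\E F\le z\sigma)-\Phi(z)\bigr|\le C\,\frac b\sigma\,e^{-|z|}.
\]
\item (Cram\'er) If $b\le c\sigma$, then for $0\le z\le c\sigma/b$,
\[
\left|\log\frac{\Prob(F-\E F>z\sigma)}{\bPhi(z)}\right|\le C(1+z^3)\,\frac b\sigma .
\]
\end{enumerate}
\end{theorem}

The lower tail is covered by replacing $\xi(0)$ with $-\xi(0)$. If $b>c\sigma$, the Kolmogorov distance to the normal law is trivially $O(b/\sigma)$. Integrating part~(1) gives $(\E|F-\E F|^p)^{1/p}=O(\sqrt p\,\sigma+pb)$ for all $p\ge2$. Integrating part~(2) shows that the $p$-th moment of $(F-\E F)/\sigma$ differs from the Gaussian one by $O(p!\,b/\sigma)$.

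To apply the theorem one needs an estimate of $\sigma$. For $x\in\R^V$ let
\[
M(x)=\sum_u\pi_ux_u,\quad \|x\|_\pi^2=\sum_u\pi_ux_u^2,\quad \phi(x)=\|x\|_\pi^2-M(x)^2,\quad
\En(x)=\frac1{2m}\sum_{\{u,v\}\in E}(x_u-x_v)^2 .
\]
With $\phi$ and $\En$ evaluated at $\xi(0)$, set
\[
v(\rho,\theta)=\frac{\beta\rho\,\bigl(2\theta\phi+(1-\theta)\En\bigr)}{2-\beta(1+\theta)+2\beta\theta\rho}.
\]

\begin{proposition}[Variance]\label{prop:var}
We have $v(\rho_-,\theta_-)\le\sigma^2\le v(\rho_+,\theta_+)$ with the following parameters.
\begin{enumerate}
\item In the Edge Model, $\theta_\pm=1$ and $\rho_\pm=1/n$. Thus $\sigma^2=\beta\phi/(\alpha n+\beta)$ on every graph.
\item In the Node Model with $k=1$, $\theta_\pm=1$, and $\rho_-,\rho_+$ are the minimum and maximum of $(d_u+d_v)/4m$ over the edges $\{u,v\}$.
\item In the Node Model with $k\ge2$, $\rho_-=\pi_{\min}$ and $\rho_+=\pi_{\max}$. The numbers $\theta_-,\theta_+$ are the minimum and maximum over $u$ of $\theta_u$, where $\theta_u=\frac{d_u-k}{k(d_u-1)}$ if $d_u>k$ and $\theta_u=0$ otherwise.
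\end{enumerate}
\end{proposition}

This proposition is a routine extension of known bounds, which we credit in Section~\ref{sec:prev}. As a first example, take the Edge Model on any graph, with $\alpha=1/2$ and with the values $0$ and $1$ on half of the nodes each. Then $\sigma^2=1/(4n+4)$ and $b=1/n$. So $\Prob(|F-1/2|\ge r)\le2e^{-\Omega(nr^2)}$, and $F$ is normal up to an error $O(n^{-1/2})$. As a second example, start the asynchronous DeGroot dynamics from the indicator of a set with edge boundary of size $s$. Then $b/\sigma\le d_{\max}/\sqrt{d_{\min}s}$.

On regular graphs the two bounds of Proposition~\ref{prop:var} coincide, and they agree with the formula in \cite[Proposition~5.8]{BCG}. That formula is simplified in \cite[Theorem~2.2(2)]{BCG} to $\Theta(\|\xi(0)\|_2^2/n^2)$, for centred $\xi(0)$ and every $k$. The lower bound in this simplification needs a qualification: it fails when $\theta_u$ and $\En/\phi$ both tend to zero. On the cycle with $k=2$, $\alpha=1/2$ and $\xi_u(0)=\cos(2\pi u/n)$, the variance has order $n^{-3}$ and not $n^{-1}$.

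The terms involving $b$ in Theorem~\ref{thm:main} cannot be improved in general.

\begin{proposition}[Sharpness]\label{prop:sharp}
Consider the Edge Model.
\begin{enumerate}
\item Let $G$ be any connected graph and let $\xi(0)$ be the indicator of a set $I$ with $C\beta/\alpha\le|I|\le n/4$, where $C$ is a large absolute constant. Then $\sup_z|\Prob(F-\E F\le z\sigma)-\Phi(z)|=\Theta(b/\sigma)$.
\item Let $G$ be a star, let $\alpha=1/2$, and let $\xi(0)$ be the indicator of the centre. Then $\sigma\le b$, and $\Prob(F-\E F\ge ib/4)\ge4^{-i}/2$ for all integers $64\le i\le(n-1)/2$.
\end{enumerate}
\end{proposition}

Both propositions are proved in the Appendix. We do not change the convergence-time bounds of~\cite{BCG}.

\section{Previous Related Results}\label{sec:prev}

\paragraph{Variance of the consensus value.}
The Edge Model is an instance of asymmetric gossip, studied by Fagnani and Zampieri~\cite{FZ}. Frasca and Hendrickx~\cite{FH} bound the variance for a large class of updates that preserve the average in expectation. For the Edge Model their upper bound is the value in Proposition~\ref{prop:var}(1). Elboim, Peres and Peretz~\cite{EPP} prove $\pi_{\min}\En\le\sigma^2\le\pi_{\max}\En$ for the asynchronous DeGroot dynamics, which is the case $\theta_\pm=0$, $\alpha=0$ of Proposition~\ref{prop:var}(3). They also prove an upper bound of order $\pi_{\max}\phi$ when each node keeps a constant share of its own value. Our potential $H$ combines the quadratic potentials of these two papers. The problem of describing the whole distribution of the limit for asymmetric random consensus is raised in~\cite{PTJ}.

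\paragraph{Related dynamics.}
The dual diffusion process of~\cite{BCG} is a relative of the potlatch process~\cite{LS}. Its limit is the weight vector $\omega$ that we use below. For discrete incremental voting on expanders, concentration of the final opinion is derived in~\cite{BCGHR} from martingale concentration up to the time of near consensus. Kraizberg~\cite{Kra} proves Bernstein-type bounds for load differences in symmetric averaging with arrivals, using the exponential of a quadratic potential. His variance parameter is an explicit upper bound in terms of effective resistances.

\paragraph{Methods.}
The potential $J$ is modelled on the Bellman functions for Carleson-type embeddings~\cite{NTV}. The potential $U$ is a variant of Moreau's inf-convolution~\cite{Mor}. Our use of Stein's method follows known patterns. The monotonicity argument for the remainder is due to Shao and Zhang~\cite{SZ}; see~\cite{LPY} for a version on Poisson space. The passage to relative errors through exponential weights follows~\cite{CFS,Zha}. The change of measure is the one of~\cite{GH}, and for large deviations we apply a theorem of Fan, Grama and Liu~\cite{FGL}. Fan and Shao~\cite{FS} prove Cram\'er-type estimates, with a logarithmic loss, for general martingales whose quadratic variation is assumed to be concentrated.

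\section{Notation and Preliminaries}

The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. After an affine change of the values we assume that $K=1$ and $\xi(0)\in[0,1]^V$. Then $\xi(t)\in[0,1]^V$ for all $t$, and
\[
\beta\pi_{\max}\le b,\qquad \beta^2\pi_{\max}=b\beta\kappa .
\]

An \emph{update} is a pair $a=(u,S)$. The process uses independent, identically distributed updates $a_1,a_2,\dots$, and $u_t$ is the node of $a_t$. We write $\Ea$ for the average over one random update. In an expression involving $a$, the letter $u$ is the node of $a$. With $e_u$ the unit vector at $u$, define for $x\in\R^V$
\[
\delta_a(x)=\frac\beta{|S|}\sum_{v\in S}(x_v-x_u),\qquad x^a=x+\delta_a(x)e_u,\qquad
h_a(x)=\pi_u\delta_a(x),\qquad q(x)=\Ea\,h_a(x)^2 .
\]
The drift of a function $f$ is $\Dr f(x)=\Ea f(x^a)-f(x)$. For a function of two vectors, the same update is applied to both. We measure local variation by the seminorm $g_a$ given by
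\[
g_a(x)^2=\frac1{|S|}\sum_{v\in S}(x_v-x_u)^2+\frac1{d_u}\sum_{v\sim u}(x_v-x_u)^2 .
\]

In both models, every function $f$ on directed edges satisfies
\begin{equation}\label{eq:edges}
n\,\Ea\Bigl[\frac{\pi_u}{|S|}\sum_{v\in S}f(u,v)\Bigr]=\frac1{2m}\sum_{u\in V}\sum_{v\sim u}f(u,v).
\end{equation}
Hence $\Ea h_a(x)=0$ and $n\Ea[\pi_ug_a(x)^2]=4\En(x)$. Since $|\delta_a(x)|\le\beta g_a(x)$, we also have
\begin{equation}\label{eq:q}
q(x)\le b\beta\kappa\,\Ea[\pi_ug_a(x)^2].
\end{equation}
For $x\in[0,1]^V$ we have $|h_a(x)|\le b$ and $g_a(x)\le\sqrt2$.

Let $(Px)_u$ be the average of $x$ over the neighbours of $u$. Our basic potential is
\[
H(x)=\|x\|_\pi^2\quad\text{if }k=1,\qquad\qquad H(x)=\|x\|_\pi^2+\tfrac12\En(x)\quad\text{if }k\ge2 .
\]
Put $\ell_u(x)=x_u$ in the first case and $\ell_u(x)=x_u+\frac12(x-Px)_u$ in the second. Direct expansion gives
\begin{equation}\label{eq:H}
H(x+se_u)-H(x)=2s\pi_u\ell_u(x)+s^2H(e_u),\qquad H(e_u)\le\tfrac32\pi_u,\qquad |\ell_u(x)|\le|x_u|+g_a(x).
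\end{equation}
The next lemma is proved in Appendix~\ref{app:var}.

\begin{lemma}\label{lem:H}
For all $x\in\R^V$ we have $\Dr H(x)\le-\frac{\beta\kappa}8\,\Ea[\pi_ug_a(x)^2]$.
\end{lemma}

It follows that $\sum_t\E\,\En(\xi(t))<\infty$ from any starting vector. The maximum and the minimum of $\xi(t)$ are monotone and $G$ is connected, so $\xi(t)$ converges almost surely to a constant vector. By linearity, the updates $a_{t+1},a_{t+2},\dots$ determine a probability vector $\omega(t)$ such that they carry every $x$ to the limit $(\omega(t)\cdot x)\one$. The law of $\omega(t)$ does not depend on $t$, and $F=\omega(t)\cdot\xi(t)$ for every $t$.

The sequence $M(\xi(t))$ is a bounded martingale with increments $h_{a_t}(\xi(t-1))$ and limit $F$. Its predictable quadratic variation is
\[
A_t=\sum_{i<t}q(\xi(i)),\qquad A=\lim_{t\to\infty}A_t,\qquad \E A=\sigma^2 .
\]
Note that $\sigma>0$, because $q(x)>0$ for non-constant $x$. Let $Q(x)=\Var(\omega(0)\cdot x)$, which equals $\E A$ for the process started from $x$. This is a nonnegative quadratic form, and it is unchanged when a constant vector is added to $x$. By \eqref{eq:q} and Lemma~\ref{lem:H},
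\begin{equation}\label{eq:Q}
\Dr Q=-q,\qquad Q\le8bH,\qquad Q(e_u)\le12b\pi_u .
\end{equation}
Finally, we normalise by writing
\[
W=(F-\E F)/\sigma,\qquad \hA=A/\sigma^2,\qquad \eps=b/\sigma .
\]

\section{Proof of the Concentration Bounds}

Section~\ref{sec:J} constructs a potential $J$ for two processes that use the same updates. We apply it twice. In Section~\ref{sec:A} it shows that $\hA$ is concentrated around $1$, and Theorem~\ref{thm:main}(1) follows in Section~\ref{sec:bern}. In Section~\ref{sec:inj} it controls the error terms of Stein's method. The other two parts of the theorem are proved in Sections~\ref{sec:stein} and~\ref{sec:cramer}.

\subsection{A Potential for Two Coupled Processes}\label{sec:J}

Let $x\in[0,1]^V$ and $y\in\R^V$, and let $xy$ be their coordinatewise product. Define
\[
L_a=|y_u|+g_a(y),\qquad R_a=\bigl(g_a(y)^2+y_u^2\,g_a(x)^2\bigr)^{1/2},\qquad R=R(x,y)=\Ea[\pi_uR_a^2].
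\]
We will use the following bounds, the last of which comes from \eqref{eq:q}:
\begin{equation}\label{eq:LR}
g_a(y)\le R_a\le2L_a,\qquad L_a\,g_a(x)\le2R_a,\qquad q(y)\le b\beta\kappa R .
\end{equation}

\begin{lemma}\label{lem:J}
There is an absolute constant $C_0\ge1$ such that $J(x,y)=C_0H(y)+H(xy)$ has the following properties, for all $x\in[0,1]^V$, $y\in\R^V$ and all updates $a$.
\begin{enumerate}
\item[(i)] $\Dr J(x,y)\le-\frac{\beta\kappa}{32}R$.
\item[(ii)] $|J(x^a,y^a)-J(x,y)|\le C\beta\pi_uL_aR_a$.
\item[(iii)] $J$ is convex in $y$. Moreover, $|\partial J/\partial y_u|\le C\pi_uL_a$ and $|\partial J/\partial x_u|\le C\pi_uL_a^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $x_vy_v-x_uy_u=x_v(y_v-y_u)+y_u(x_v-x_u)$ gives $\bigl|g_a(xy)-|y_u|g_a(x)\bigr|\le g_a(y)$. Therefore
\begin{equation}\label{eq:prod}
\tfrac12R_a^2-\tfrac32g_a(y)^2\le g_a(xy)^2\le2R_a^2 .
\end{equation}
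In particular $|\ell_u(y)|$, $|\ell_u(xy)|$ and $|\ell_u((xy)^a)|$ are at most $CL_a$. Together with \eqref{eq:H} this proves the derivative bounds in (iii). Convexity holds because $H$ is convex.

Next we compare $x^ay^a$ with $(xy)^a$. Consider the distribution that gives mass $\alpha$ to $u$ and mass $\beta/|S|$ to each node of $S$, and let $\gamma_a$ be the covariance of $x$ and $y$ under it. Then $x^ay^a=(xy)^a-\gamma_ae_u$. Under this distribution any vector $w$ has variance at most $\beta\kappa\,g_a(w)^2$. Indeed, for $k=1$ the variance is $\alpha\beta(w_v-w_u)^2$, and for $k\ge2$ it is at most the second moment about $w_u$. So $|\gamma_a|\le\beta\kappa\,g_a(x)g_a(y)$. By \eqref{eq:H} and \eqref{eq:LR},
\begin{equation}\label{eq:corr}
\bigl|H(x^ay^a)-H((xy)^a)\bigr|\le C\pi_u|\gamma_a|L_a\le C\beta\kappa\,\pi_u\,g_a(y)R_a .
\end{equation}
Also by \eqref{eq:H}, every $w$ satisfies $|H(w^a)-H(w)|\le C\beta\pi_ug_a(w)(|w_u|+g_a(w))$. Taking $w=y$ and $w=xy$ and adding \eqref{eq:corr} proves (ii).

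For (i), apply Lemma~\ref{lem:H} to the vector $xy$ and use \eqref{eq:prod} and \eqref{eq:corr}. This gives
\begin{align*}
\Ea H(x^ay^a)-H(xy)&\le\beta\kappa\,\Ea\Bigl[\pi_u\Bigl(-\tfrac1{16}R_a^2+\tfrac3{16}g_a(y)^2+Cg_a(y)R_a\Bigr)\Bigr]\\
&\le-\frac{\beta\kappa}{32}R+C'\beta\kappa\,\Ea[\pi_ug_a(y)^2]
\end{align*}
for an absolute constant $C'\ge1$. With $C_0=8C'$, the drift of $C_0H(y)$ cancels the last term, again by Lemma~\ref{lem:H}.
\end{proof}

\subsection{Concentration of the Quadratic Variation}\label{sec:A}

The sequence $A_t+Q(\xi(t))$ is a martingale from $\sigma^2$ to $A$. On an irregular graph we have no adequate pointwise bound on its increments. We therefore replace $Q$ by a regularised version whose increments can be bounded.

\begin{proposition}\label{prop:A}
For all real $s$ with $|s|\le c/\eps^2$ we have $\E\,e^{s(\hA-1)}\le e^{Cs^2\eps^2}$.
\end{proposition}

\begin{proof}
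We prove the equivalent bound $\E\,e^{s(A-\sigma^2)}\le e^{Cs^2b^2\sigma^2}$ for $|s|\le c/b^2$. Let $B=c_1/b$, where the small absolute constant $c_1$ is chosen below, and suppose that $|s|b\le B/128$. For $x\in[0,1]^V$ define
\[
\Theta(x,\eta)=sQ(\eta)+BJ(x,x-\eta),\qquad U(x)=\min_{\eta\in[-1,2]^V}\Theta(x,\eta).
\]
The function $U$ is continuous, and the choice $\eta=x$ shows that $U(x)\le sQ(x)$. If $x$ is constant, then $Q(\eta)=Q(x-\eta)\le8bJ(x,x-\eta)$ by \eqref{eq:Q}, so $U(x)\ge0$.

Fix $x$ and a minimiser $\eta$, and put $y=x-\eta\in[-2,2]^V$. Then $L_a$ and $R_a$ are at most $C$. Updates preserve the box $[-1,2]^V$, so
\begin{equation}\label{eq:compete}
U(x^a)-U(x)\le\Delta_a:=\Theta(x^a,\eta^a)-\Theta(x,\eta).
\end{equation}

\emph{The mean of $\Delta_a$.}
By \eqref{eq:Q} and Lemma~\ref{lem:J}(i), $\Ea\Delta_a\le-sq(\eta)-B\beta\kappa R/32$. Since $q$ is a nonnegative quadratic form, \eqref{eq:LR} gives
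\[
-sq(\eta)\le-sq(x)+2|s|\sqrt{q(x)\,b\beta\kappa R}+|s|b\beta\kappa R .
\]
The middle term is at most $B\beta\kappa R/128+128s^2b\,q(x)/B$, and the last is at most $B\beta\kappa R/128$. Hence
\begin{equation}\label{eq:mean}
\Ea\Delta_a\le-sq(x)+\frac{128}{c_1}s^2b^2q(x)-\frac{B\beta\kappa}{64}R .
\end{equation}

\emph{The size of a step.}
Let $N_a=B\beta\pi_uR_a+|s|b\,|h_a(x)|$, and note that $N_a\le Cc_1$. We claim that for small $c_1$,
\begin{equation}\label{eq:step}
e^{U(x^a)-U(x)}\le1+\Delta_a+CN_a^2 ,
\end{equation}
where $C$ does not depend on $c_1$. There are two cases.

Suppose first that $\eta_u\in\{-1,2\}$. Then $|y_u|\ge1$, so $g_a(x)\le R_a$. By Lemma~\ref{lem:J}(iii), each function $\Theta(\cdot,\eta')$ with $\eta'\in[-1,2]^V$ is $CB\pi_u$-Lipschitz in the coordinate $x_u$. The same holds for their minimum $U$. Thus
\[
|U(x^a)-U(x)|\le CB\pi_u\beta g_a(x)\le CN_a .
\]
Now \eqref{eq:step} follows from \eqref{eq:compete} and the bound $e^w\le1+w+w^2$ for $|w|\le1$.

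Suppose next that $-1<\eta_u<2$. Then $\partial\Theta/\partial\eta_u=0$, so Lemma~\ref{lem:J}(iii) gives $|s\,\partial_uQ(\eta)|\le CB\pi_uL_a$. We have
\[
\Delta_a=s\,\partial_uQ(\eta)\,\delta_a(\eta)+sQ(e_u)\,\delta_a(\eta)^2+B\bigl(J(x^a,y^a)-J(x,y)\bigr).
\]
Here $|\delta_a(\eta)|\le3$ and $|\delta_a(\eta)|\le|\delta_a(x)|+\beta R_a$. By \eqref{eq:LR}, $L_a|\delta_a(\eta)|\le C\beta R_a$, so the first term is at most $CN_a$ in absolute value. So is the second, by \eqref{eq:Q} and $|s|b\le B$. So is the third, by Lemma~\ref{lem:J}(ii). Hence $e^{\Delta_a}\le1+\Delta_a+CN_a^2$, and \eqref{eq:step} follows from \eqref{eq:compete}.

\emph{The supermartingale.}
We have $\Ea N_a^2\le2c_1B\beta\kappa R+2s^2b^2q(x)$. Fix $c_1$ so small that the first of these terms, multiplied by the constant in \eqref{eq:step}, is absorbed by the last term of \eqref{eq:mean}. Then, for an absolute constant $C_1$,
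\[
\Ea\,e^{U(x^a)-U(x)}\le1-(s-C_1s^2b^2)\,q(x)\le\exp\bigl(-(s-C_1s^2b^2)\,q(x)\bigr).
\]
So $\exp\bigl(U(\xi(t))+(s-C_1s^2b^2)A_t\bigr)$ is a supermartingale. It starts at a value at most $e^{s\sigma^2}$, and $U(\xi(t))\to U(F\one)\ge0$. By Fatou's lemma,
\[
\E\exp\bigl((s-C_1s^2b^2)A\bigr)\le e^{s\sigma^2}.
\]
Given $s'$ with $|s'|b^2$ sufficiently small, apply this with $s=s'+4C_1s'^2b^2$. Then $|s|\le2|s'|$ and $s-C_1s^2b^2\ge s'$. Since $A\ge0$, we obtain $\E\,e^{s'(A-\sigma^2)}\le e^{4C_1s'^2b^2\sigma^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{sec:bern}

For $0\le\tau\le1/\eps$ let
\[
\Psi_\tau=\sum_{t\ge0}\log\Ea\,e^{\tau h_a(\xi(t))/\sigma}\ge0,\qquad Z_\tau=e^{\tau W-\Psi_\tau}.
\]
The variable $Z_\tau$ is the limit of a bounded martingale, so $\E Z_\tau=1$. Since $\Ea h_a=0$ and $|h_a|\le b$, Taylor's formula gives
\begin{equation}\label{eq:Psi}
\bigl|\Psi_\tau-\tau^2\hA/2\bigr|\le\eps\tau^3\hA .
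\end{equation}

\begin{lemma}\label{lem:mgf}
There are absolute constants $c,C,\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\le\tau\le c/\eps$, then $\E\,e^{\tau W}\le\exp(\tau^2/2+C\eps\tau^3)$.
\item[(ii)] If $\eps\le\eps_0$, $0\le\tau\le\eps^{-1/3}$ and $|s|\le\frac3{\eps(1+\tau)}$, then $\E\,e^{\tau W+s(\hA-1)}\le Ce^{\tau^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\vartheta\le1/2$ and $\tau\eps\le1/2$. Put $\tau'=\tau/(1-\vartheta)$ and $s_0=\tau^2/2+\vartheta\tau^2+4\eps\tau^3\le3\tau^2$. By \eqref{eq:Psi},
\[
e^{\tau W}=Z_{\tau'}^{1-\vartheta}\,e^{(1-\vartheta)\Psi_{\tau'}}\le Z_{\tau'}^{1-\vartheta}\,e^{s_0\hA}.
\]
H\"older's inequality and Proposition~\ref{prop:A} give
\[
\E\,e^{\tau W+s(\hA-1)}\le e^{s_0}\Bigl(\E\,e^{(s+s_0)(\hA-1)/\vartheta}\Bigr)^{\vartheta}
\le\exp\bigl(s_0+C(s+s_0)^2\eps^2/\vartheta\bigr),
\]
provided that $|s+s_0|\le c\vartheta/\eps^2$. For (i) with $\tau>0$, take $s=0$ and $\vartheta=\tau\eps$. For (ii), take $\vartheta=\frac1{2(1+\tau)^2}$. In that range $\eps\tau^2(1+\tau)\le2$, so $|s+s_0|\le\frac9{\eps(1+\tau)}$, and $s_0\le\tau^2/2+5$. The proviso holds in both cases if the constants are small enough.
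\end{proof}

By Lemma~\ref{lem:mgf}(i) there is an absolute constant $C$ such that
\[
\log\E\,e^{\tau W}\le\frac{\tau^2}{2(1-C\eps\tau)}\qquad\text{for }0\le\tau<\frac1{C\eps}.
\]
Markov's inequality with $\tau=z/(1+C\eps z)$ gives $\Prob(W\ge z)\le\exp\bigl(-\frac{z^2}{2(1+C\eps z)}\bigr)$. This is Theorem~\ref{thm:main}(1). \qed

\subsection{The Process with Injections}\label{sec:inj}

From now on we assume that $\eps\le\eps_0$, and we decrease the absolute constant $\eps_0$ when needed. Let $j_a(x)$ be any function with $|j_a(x)|\le|h_a(x)\delta_a(x)|$. Stein's method will produce sums of the forms
\[
\Gamma_j=\sum_{t\ge1}\omega_{u_t}(t)\,j_{a_t}(\xi(t-1)),\qquad
\overline\Gamma_j=\sum_{t\ge0}\Ea\bigl[\omega_u(t)\,j_a(\xi(t))\bigr].
\]
We compare them with
\[
A_j=\sum_{t\ge0}\Ea\bigl[\pi_u\,j_a(\xi(t))\bigr].
\]
All three converge absolutely in $L^1$, since $|j_a|\le h_a^2/\pi_{\min}$. The weights $\omega(t)$ depend on the future. We remove this dependence by viewing $\Gamma_j$ and $\overline\Gamma_j$ as limits of averaging processes into which value is injected over time.

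\begin{lemma}\label{lem:inj}
Let $Y$ be $\Gamma_j-A_j$ or $\overline\Gamma_j-A_j$. For $0\le\tau\le\eps^{-1/3}$,
\[
\E\bigl[|Y|\,e^{\tau W}\bigr]\le C\sigma^2\eps\,(1+\tau)\,e^{\tau^2/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $Y$ as a martingale limit.}
In the first case define
\[
\zeta(0)=0,\qquad \zeta(t)=\zeta(t-1)^{a_t}+j_{a_t}(\xi(t-1))\,e_{u_t},\qquad
\psi_a(t)=h_a(\zeta(t))+\pi_uj_a(\xi(t)).
\]
In the second case let $\iota(x)=\Ea[j_a(x)e_u]$ and define
\[
\zeta(0)=\iota(\xi(0)),\qquad \zeta(t)=\zeta(t-1)^{a_t}+\iota(\xi(t)),\qquad \psi_a(t)=h_a(\zeta(t)).
\]
A vector $w$ injected after step $t$ contributes $\omega(t)\cdot w$ to the limit. By linearity and dominated convergence, $M(\zeta(t))$ therefore tends to $\Gamma_j$ in the first case and to $\overline\Gamma_j$ in the second. Summing its increments gives, in both cases,
\begin{equation}\label{eq:Y}
Y=\sum_{t\ge0}\bigl(\psi_{a_{t+1}}(t)-\Ea\psi_a(t)\bigr).
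\end{equation}
Let $\Sigma=\sum_t\Ea\psi_a(t)^2$. By \eqref{eq:LR} and $|\pi_uj_a|\le b|h_a|$,
\begin{equation}\label{eq:Sigma}
\Sigma\le2b\beta\kappa\sum_{t\ge0}R(\xi(t),\zeta(t))+2b^2A .
\end{equation}

\emph{Step 2: a bound on $\Sigma$ after a change of measure.}
Let $\lambda=\tau/\sigma$, so that $\lambda b\le\eps^{2/3}$. Let $\tE$ denote expectation under the measure with density $Z_\tau$. Under this measure, the probability of update $a$ in state $x$ is multiplied by $e^{\lambda h_a(x)}/\Ea e^{\lambda h_a(x)}$. This factor is at most $2$, and its denominator lies in $[1,2]$. Write $\tE_a$ for the corresponding average over one update. By Lemma~\ref{lem:J}(ii) and \eqref{eq:LR},
\[
|e^{\lambda h_a(x)}-1|\cdot|J(x^a,y^a)-J(x,y)|\le C\lambda\beta^2\pi_u^2\,g_a(x)L_aR_a\le C\lambda b\,\beta\kappa\,\pi_uR_a^2 .
\]
For small $\eps_0$, Lemma~\ref{lem:J}(i) now gives
\begin{equation}\label{eq:tilted}
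\tE_aJ(x^a,y^a)-J(x,y)\le-\frac{\beta\kappa}{128}R(x,y).
\end{equation}

We next bound the increase of $J$ caused by an injection. By \eqref{eq:LR} and Cauchy--Schwarz,
\[
\Ea\bigl[\pi_u|j_a(x)|L_a\bigr]\le2\,\Ea\bigl[\beta\pi_u|h_a(x)|R_a\bigr]\le2\sqrt{\beta\kappa R\cdot b\,q(x)} .
\]
Also $\Ea[\pi_uj_a(x)^2]\le b\,q(x)$. By convexity in $y$, an increase of $J$ is bounded using the gradient at the endpoint. In the first case take $(x,y)=(\xi(t-1),\zeta(t-1))$. Lemma~\ref{lem:J}(iii) gives
\[
J(x^a,y^a+j_a(x)e_u)-J(x^a,y^a)\le C\pi_u|j_a(x)|\bigl(L_a+|j_a(x)|\bigr).
\]
In the second case take $(x,y)=(\xi(t),\zeta(t))$. The same lemma gives
\[
J(x,y)-J(x,y-\iota(x))\le C\,\Ea\bigl[\pi_u|j_a(x)|L_a\bigr].
\]
In both cases the increase, averaged with $\tE_a$ in the first, is at most $\frac{\beta\kappa}{256}R(x,y)+Cb\,q(x)$. Add this to \eqref{eq:tilted} and sum over time. Since $J\ge0$ and $J(x,0)=0$, we get
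\[
\beta\kappa\,\tE\sum_{t\ge0}R(\xi(t),\zeta(t))\le Cb\,\tE A .
\]
By \eqref{eq:Sigma}, $\tE\Sigma\le Cb^2\sigma^2\,\tE\hA$.

\emph{Step 3: returning to the original measure.}
Let $\widetilde Y$ be the sum \eqref{eq:Y} with $\tE_a$ in place of $\Ea$. It is a martingale limit under the new measure, and $\tE\widetilde Y^2\le2\tE\Sigma$. By Cauchy--Schwarz,
\[
|\tE_a\psi_a(t)-\Ea\psi_a(t)|\le C\lambda\sqrt{q(\xi(t))\,\Ea\psi_a(t)^2}.
\]
Summing over $t$ gives $|Y|\le|\widetilde Y|+C\tau(\hA\Sigma)^{1/2}$. Therefore
\begin{equation}\label{eq:CS}
\E\bigl[|Y|e^{\tau W}\bigr]=\tE\bigl[|Y|e^{\Psi_\tau}\bigr]
\le Cb\sigma\,(\tE\hA)^{1/2}\Bigl(\tE\bigl[(1+\tau^2\hA)\,e^{2\Psi_\tau}\bigr]\Bigr)^{1/2}.
\end{equation}
Put $s_\pm=\tau^2/2\pm\eps\tau^3$, and note that $|s_\pm|+1\le\frac3{\eps(1+\tau)}$. We use \eqref{eq:Psi}, the bound $\hA\le e^{\hA-1}$ and Lemma~\ref{lem:mgf}(ii) to get
\begin{align*}
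\tE\hA&\le\E\bigl[\hA\,e^{\tau W-s_-\hA}\bigr]\le Ce^{\tau^2/2-s_-}\le C,\\
\tE\bigl[(1+\tau^2\hA)\,e^{2\Psi_\tau}\bigr]&\le\E\bigl[(1+\tau^2\hA)\,e^{\tau W+s_+\hA}\bigr]\le C(1+\tau^2)\,e^{\tau^2}.
\end{align*}
Since $b\sigma=\sigma^2\eps$, the lemma follows from \eqref{eq:CS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{sec:stein}

\begin{proposition}\label{prop:stein}
If $\eps\le\eps_0$ and $0\le z\le\eps^{-1/3}$, then $|\Prob(W>z)-\bPhi(z)|\le C\eps(1+z^3)\,\bPhi(z)$.
\end{proposition}

\begin{proof}
Let $f$ be the bounded solution of Stein's equation
\[
f'(w)-wf(w)=\one_{\{w\le z\}}-\Phi(z),
\]
where the equation also defines $f'(z)$. For $w\le z$ we have $f(w)=\sqrt{2\pi}\,e^{w^2/2}\Phi(w)\bPhi(z)$. The function $wf(w)$ is increasing and has absolute value at most $1$; see \cite[Lemmas~2.2 and~2.3]{CGS}. So $\chi(w)=wf(w)+\one_{\{w>z\}}$ is nondecreasing, and
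\begin{equation}\label{eq:chi}
|f'(w)-f'(w')|\le|\chi(w)-\chi(w')|\qquad\text{for all }w,w'.
\end{equation}
We also claim that
\begin{equation}\label{eq:mu}
|f'(w)|+|\chi(w)|\le C\,\bPhi(z)\,\mu(w),\qquad\text{where}\quad\mu(w)=1+\int_0^z\tau\,e^{\tau w-\tau^2/2}\,d\tau .
\end{equation}
For $w\le0$ this follows from $\sqrt{2\pi}\,|w|e^{w^2/2}\Phi(w)\le1$. For $0\le w\le z$ it follows from
\[
\mu(w)\ge1+e^{w^2/2}\int_0^w\tau\,e^{-(w-\tau)^2/2}\,d\tau\ge c(1+w)e^{w^2/2}.
\]
For $w>z$ the left side of \eqref{eq:mu} is bounded, and $\bPhi(z)\mu(w)\ge\bPhi(z)\mu(z)\ge c$.

Let $W^{(t)}=(\omega(t)\cdot\xi(t-1)-\E F)/\sigma$. This is the value that $W$ takes if step $t$ is deleted. Write $h_t=h_{a_t}(\xi(t-1))$ and
\[
D_t=W-W^{(t)}=\omega_{u_t}(t)\,\delta_{a_t}(\xi(t-1))/\sigma .
\]
The update $a_t$ is independent of $(\xi(t-1),\omega(t))$, so $\E[h_tf(W^{(t)})]=0$. Since $W=\sum_th_t/\sigma$ in $L^2$,
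\[
\E[Wf(W)]=\frac1\sigma\sum_{t\ge1}\E\bigl[h_t\bigl(f(W)-f(W^{(t)})\bigr)\bigr].
\]
By \eqref{eq:chi} and the monotonicity of $\chi$,
\[
\bigl|f(W)-f(W^{(t)})-D_tf'(W)\bigr|\le D_t\bigl(\chi(W)-\chi(W^{(t)})\bigr).
\]
Take $j_a=h_a\delta_a$ and $j'_a=|h_a|\delta_a$. Then $A_j=A$, $\sum_th_tD_t=\Gamma_j/\sigma$ and $\sum_t|h_t|D_t=\Gamma_{j'}/\sigma$. The pairs $(\xi(t-1),\omega(t))$ and $(\xi(t-1),\omega(t-1))$ have the same law, and $W^{(t)}$ is the same function of the first pair as $W$ is of the second. Averaging over $a_t$ first, we find
\[
\sigma\,\E\bigl[|h_t|D_t\,\chi(W^{(t)})\bigr]=\E\Bigl[\chi(W)\,\Ea\bigl[\omega_u(t-1)\,j'_a(\xi(t-1))\bigr]\Bigr].
\]
Summing over $t$ yields
\[
\bigl|\E[Wf(W)]-\sigma^{-2}\,\E[f'(W)\Gamma_j]\bigr|\le\sigma^{-2}\,\E\bigl[\chi(W)(\Gamma_{j'}-\overline\Gamma_{j'})\bigr].
\]
By Stein's equation and \eqref{eq:mu}, we conclude that $|\Prob(W>z)-\bPhi(z)|\le C\,\bPhi(z)\,\E[\mu(W)\,\Xi]$, where
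\[
\Xi=|\hA-1|+\sigma^{-2}\bigl(|\Gamma_j-A_j|+|\Gamma_{j'}-A_{j'}|+|\overline\Gamma_{j'}-A_{j'}|\bigr).
\]
For $0\le\tau\le z$ we have $\E[\Xi\,e^{\tau W}]\le C\eps(1+\tau)e^{\tau^2/2}$. For the first term of $\Xi$ this follows from Lemma~\ref{lem:mgf}(ii) with $s=\pm\frac1{\eps(1+\tau)}$. For the other three it is Lemma~\ref{lem:inj}. Hence
\[
\E[\mu(W)\,\Xi]\le C\eps\Bigl(1+\int_0^z\tau(1+\tau)\,d\tau\Bigr)\le C\eps(1+z^3).\qedhere
\]
\end{proof}

Proposition~\ref{prop:stein} gives Theorem~\ref{thm:main}(2) for $0\le z\le\eps^{-1/3}$. For $z>\eps^{-1/3}$ and small $\eps_0$, part~(1) shows that both $\Prob(W>z)$ and $\bPhi(z)$ are at most $e^{-2z}\le C\eps e^{-z}$. For negative $z$ we apply the result to $-\xi(0)$ and use the continuity of the bound in $z$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(3)}\label{sec:cramer}

Choose an absolute constant $c_2>0$ so small that the relative error in Proposition~\ref{prop:stein} is at most $1/2$ for $z\le c_2\eps^{-1/3}$. In that range the claim follows by taking logarithms. For larger $z$ we use the following special case of \cite[Theorems~2.1 and~2.2]{FGL}.

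\begin{theorem}[Fan, Grama and Liu]\label{thm:FGL}
There are absolute constants $c_0,C>0$ with the following property. Let $X$ be the final value of a finite martingale that starts at $0$ and has increments bounded by $\eps\le1/2$. Suppose that its total predictable quadratic variation lies in $[1-\nu^2,1+\nu^2]$ almost surely, where $0\le\nu\le c_0$. Then for $0\le z\le c_0/\eps$,
\[
\left|\log\frac{\Prob(X>z)}{\bPhi(z)}\right|\le C\bigl(z^3\eps+z^2\nu^2+(1+z)(\eps|\log\eps|+\nu)\bigr).
\]
\end{theorem}

Let $c_2\eps^{-1/3}\le z\le c/\eps$. Apply Proposition~\ref{prop:A} with $s=\pm z/\eps$. For a suitable absolute constant $C_2$ and $\nu^2=C_2\eps z$, it gives
\begin{equation}\label{eq:bad}
\Prob(|\hA-1|\ge\nu^2)\le2e^{-z^2}.
\end{equation}
We take $c$ so small that $\nu\le c_0$ and $z\le c_0/\eps$.

Write $W_t=(M(\xi(t))-\E F)/\sigma$ and $\hA_t=A_t/\sigma^2$, and fix a horizon $T$. Let $T'$ be the minimum of $T$ and the first $t$ with $\hA_{t+1}>1+\nu^2$. This is a stopping time, because $\hA_{t+1}$ is known at time $t$. Run the stopped martingale $W_{\min(t,T')}$ until time $T$. Then append $N=\lceil\eps^{-2}\rceil$ steps with independent uniform signs, each of size
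\[
\bigl(\max(1-\nu^2-\hA_{T'},0)/N\bigr)^{1/2}\le\eps .
\]
The resulting martingale satisfies the hypotheses of Theorem~\ref{thm:FGL}. Its final value equals $W_T$ unless $|\hA_T-1|>\nu^2$.

Since $\eps z^3\ge c_2^3$, every error term in Theorem~\ref{thm:FGL} is $O(\eps z^3)$. In particular $z\nu=\sqrt{C_2\eps z^3}=O(\eps z^3)$, and $|\log\eps|=O(z^2)$. Let $T\to\infty$ and use \eqref{eq:bad} to get
\[
\Prob(W>z)\le\bPhi(z)\,e^{C\eps z^3}+2e^{-z^2},\qquad \Prob(W\ge z)\ge\bPhi(z)\,e^{-C\eps z^3}-2e^{-z^2}.
\]
If $c$ and $\eps_0$ are small enough, then $2e^{-z^2}\le\frac12\bPhi(z)e^{-C\eps z^3}$. The additive terms thus cost a factor of at most $2$, which is $e^{O(\eps z^3)}$. Finally, we may replace $\Prob(W\ge z)$ by $\Prob(W>z)$ by applying the lower bound at $z'>z$ and letting $z'$ decrease to $z$. \qed

\section{Future Work}

Three questions remain. First, Proposition~\ref{prop:var} determines $\sigma^2$ in the Edge Model and on regular graphs, but it leaves a gap for the Node Model on general graphs. An explicit estimate within constant factors would be useful there. Second, for slowly varying initial values, such as the cosine on the cycle with $k=2$, we can have $b\gg\sigma$. Parts~(2) and~(3) of Theorem~\ref{thm:main} then do not apply, and one would like to replace $K$ by a local quantity. Third, Lemma~\ref{lem:H} uses the symmetry of the edges, and we have not treated directed graphs.

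\appendix
\section{Potential Drop and Variance}\label{app:var}

Let $D(x)=n\,\Ea[\pi_u\delta_a(x)^2]$. For $\theta\in[0,1]$ define
\[
D_\theta(x)=\beta^2\bigl(2\theta\,\En(x)+(1-\theta)\|x-Px\|_\pi^2\bigr),\qquad
\Pi_\theta(x)=2\theta\|x\|_\pi^2+(1-\theta)\,\En(x).
\]
By \eqref{eq:edges}, $n\Dr\|x\|_\pi^2=-2\beta\En+D$ in both models. In the Node Model we have $\En(x+se_u)-\En(x)=\pi_u(2s(x-Px)_u+s^2)$, and hence $n\Dr\En=-2\beta\|x-Px\|_\pi^2+D$. Therefore
\begin{equation}\label{eq:Pi}
n\,\Dr\Pi_\theta=-\frac2\beta D_\theta+(1+\theta)D .
\end{equation}
This holds for every $\theta$ in the Node Model, and for $\theta=1$ in the Edge Model.

If $k=1$, then $D=D_1$ by \eqref{eq:edges}. Now let $k\ge2$, and let $s_u^2$ be the variance of $x$ over the neighbours of $u$. The variance formula for sampling without replacement gives
\[
D=\beta^2\sum_u\pi_u\bigl((x-Px)_u^2+\theta_us_u^2\bigr).
\]
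Moreover, $\sum_u\pi_us_u^2=\|x\|_\pi^2-\|Px\|_\pi^2=2\En-\|x-Px\|_\pi^2$. So $D_\theta$ is nondecreasing in $\theta$, and $D_{\theta_-}\le D\le D_{\theta_+}\le D_{1/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
If $k=1$, then $H=\Pi_1/2$, and \eqref{eq:Pi} gives $n\Dr H=-2\alpha\beta\En$. If $k\ge2$, then $H=\Pi_{1/2}$, and
\[
n\Dr H\le-\Bigl(\frac2\beta-\frac32\Bigr)D_{1/2}\le-\frac1{2\beta}D_{1/2}\le-\frac\beta2\,\En .
\]
In both cases $n\Dr H\le-\beta\kappa\En/2$. It remains to recall that $4\En=n\Ea[\pi_ug_a^2]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
We have $\rho_-D\le nq\le\rho_+D$. This is immediate in cases (1) and (3). In case (2) it follows by adding the contributions of the two orientations of each edge. Shift the values so that $\E F=0$. For $\theta=\theta_+$, \eqref{eq:Pi} gives
\[
-\Dr\Pi_\theta\ge\Bigl(\frac2\beta-1-\theta\Bigr)\frac q{\rho_+},
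\]
and the bracket is positive. We sum this along the process. Since $\Pi_\theta(\xi(t))$ is bounded and tends to $2\theta F^2$, we obtain
\[
\Pi_\theta(\xi(0))-2\theta\sigma^2\ge\Bigl(\frac2\beta-1-\theta\Bigr)\frac{\sigma^2}{\rho_+}.
\]
This is the upper bound. With $\theta_-$ and $\rho_-$ both inequalities are reversed, which gives the lower bound.
\end{proof}

\section{Sharpness: Proof of Proposition~\ref{prop:sharp}}

\emph{Part (1).}
Let $p_r(x)=\sum_ux_u^r$. Fix an edge $\{u,v\}$, and put $s=x_u+x_v$ and $w=(x_u-x_v)^2$. Summed over the two orientations of this edge, the changes of $p_1^3$, $p_1p_2$ and $p_3$ are
\[
6\beta^2p_1w,\qquad -2\alpha\beta\,p_1w+2\beta^2sw,\qquad -3\alpha\beta\,sw ,
\]
respectively. Hence $\alpha^2p_1^3+3\alpha\beta\,p_1p_2+2\beta^2p_3$ is a martingale along the process. Shift the values so that $\E F=0$, and recall that $1/b=\alpha n/\beta$. Comparing the initial value of the martingale with its limit, and using Proposition~\ref{prop:var}(1), we get
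\[
\E F^3=\frac{2p_3(\xi(0))/n}{(1/b+1)(1/b+2)},\qquad \sigma^2=\frac{p_2(\xi(0))/n}{1/b+1}.
\]
For the centred indicator of $I$ we have $p_2=|I|(1-|I|/n)$ and $p_3/p_2=1-2|I|/n\ge1/2$. The assumption on $I$ gives $b\le1$, and it makes $\eps^2=\Theta(\beta/(\alpha|I|))$ small enough for Theorem~\ref{thm:main}(2). It follows that $\E W^3\ge\eps/(1+2b)\ge\eps/3$.

Let $d$ be the Kolmogorov distance in the statement. By Theorem~\ref{thm:main}(2), $d=O(\eps)$, and for every $L>0$,
\[
\frac\eps3\le\int_{\R}3z^2\,|\Prob(W\le z)-\Phi(z)|\,dz\le2L^3d+C\eps\int_L^\infty z^2e^{-z}\,dz .
\]
Taking $L$ to be a large absolute constant gives $d=\Omega(\eps)$.

\emph{Part (2).}
Here $b=1/n=\E F$, and $\sigma\le b$ by Proposition~\ref{prop:var}(1). With probability at least $4^{-i}$, the first $i$ steps update $i$ distinct leaves. On this event $M(\xi(i))=(1+i/2)/n$, and the conditional variance of $F$ is at most $(1+i/4)/n^2$. By Chebyshev's inequality, the conditional probability that $F<\E F+i/(4n)$ is at most $16(1+i/4)/i^2\le1/2$. \qed

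\end{document}
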